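\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\PSH}{\textup{PSH}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\one}{\mathbf 1}

\title{Optimal Estimates in the Mabuchi Geometry\\ of Finite Energy Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Darvas showed that the Orlicz--Finsler distances between K\"ahler potentials are comparable to explicit energies, and he identified the metric completions, for weights of polynomial growth. We extend both results to all rearrangement invariant norms and all big cohomology classes, and we find the optimal norm-independent constants. In dimension $n$ they are $(2^{1/(n+1)}-1)/2$ and $1$. The proof rests on an integral inequality that is sharp for each convex weight on each manifold. It also yields the inequality between the $\mathcal J$--functional and the $d_1$ metric conjectured by Darvas, George and Smith.
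\end{abstract}

\section{Introduction and Main Results}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, and let $\cH$ be its space of smooth K\"ahler potentials. Throughout, top degree products of currents are divided by the volume of their class, so that $\omega_u^n=(\omega+\ddb u)^n$ is a probability measure for $u\in\cH$.

For a normalized Young weight $\chi$ with $l\chi'(l)\le p\chi(l)$, written $\chi\in\mathcal W_p^+$, Darvas \cite{Da1} studied the path length metric $d_\chi$ of the Orlicz norms $\|\cdot\|_{\chi,u}$ of the measures $\omega_u^n$. He identified the completion of $(\cH,d_\chi)$ with a finite energy class. Confirming a conjecture of Guedj \cite{G}, he also proved that
\begin{equation}\label{old}
C^{-1}d_\chi(u,v)\le \|u-v\|_{\chi,u}+\|u-v\|_{\chi,v}\le C\,d_\chi(u,v).
\end{equation}
The second inequality is the difficult one, and the constants known to us are exponential in $n$. For the $L^1$ metric they are $2^{2n+6}$ in \cite[Theorem 3.32]{Da2} and $3\cdot2^n(n+1)$ in \cite{DDL2}.

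This paper does three things. First, it removes the growth condition on the weight, and more generally treats every rearrangement invariant norm in every big class. Second, it finds the optimal form of \eqref{old} in this generality. The constant turns out to grow linearly in $n$. Third, it proves the inequality conjectured in \cite{DGS}.

\subsection{Invariant Finsler Metrics and Their Completions}

Let $\theta$ be a smooth closed real $(1,1)$-form whose class is big, and let $V_\theta$ be the largest nonpositive $\theta$-psh function. The K\"ahler case is $\theta=\omega$, $V_\theta=0$. We write $\E^1=\E^1(X,\theta)$ for the finite energy class, and $\E^\infty$ for the set of $\theta$-psh functions $u$ with $u-V_\theta$ bounded. Let $AM$ be the Aubin--Mabuchi energy and $P(u,v)$ the largest $\theta$-psh function below $u$ and $v$. By \cite{Da1,DDL2},
\[
d_1(u,v)=AM(u)+AM(v)-2AM(P(u,v))
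\]
is a complete metric on $\E^1$. We show in Section 3 that for $u,v\in\E^1$ there is a unique nonincreasing $\rho[u,v]\in L^1(0,1)$ such that
\begin{equation}\label{rise}
\int_0^1\big|\rho[u,v]-s\big|=d_1(u+s,v),\qquad s\in\R .
\end{equation}
For $u,v\in\cH$ this is the decreasing rearrangement of the velocity of the weak geodesic from $u$ to $v$. Its distribution was studied by Berndtsson \cite{Brn}, and following Lempert \cite{L2} we call it the \emph{rise}.

Let $N$ be a rearrangement invariant function norm on $(0,1)$, or \emph{invariant norm} for short (see Section 2.1). Examples are the $L^p$ norms, $1\le p\le\infty$, the Lorentz norms, and the Orlicz norms of arbitrary Young weights. For a Borel function $f$ on $X$ put $\|f\|_{N,u}=N(f^*)$, where $f^*$ is the decreasing rearrangement of $|f|$ with respect to $\theta_u^n$. We define
\[
d_N(u,v)=N(\rho[u,v]),\qquad \E_N=\{u\in\E^1:\ \|u-V_\theta\|_{N,u}<\infty\},
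\]
\[
\E_N^0=\Big\{u\in\E_N:\ \lim_{k\to\infty}\|(V_\theta-u-k)_+\|_{N,u}=0\Big\}.
\]

\begin{maintheorem}\label{A}
Let $N$ be an invariant norm.
\begin{itemize}
\item[(i)] $(\E_N,d_N)$ is a complete metric space, and the weak geodesic joining two of its points is a metric geodesic.
\item[(ii)] The closure of $\E^\infty$ in $\E_N$ is $\E_N^0$.
\item[(iii)] If $\theta=\omega$, then $d_N$ restricted to $\cH$ is the path length metric of the Finsler norms $\|\cdot\|_{N,u}$. The completion of $(\cH,d_N)$ is $\E_N^0$ if $\lim_{\varepsilon\to0}N(\one_{(0,\varepsilon)})=0$, and it is $\PSH(X,\omega)\cap C^0(X)$ otherwise.
\end{itemize}
\end{maintheorem}

In particular, for a finite Young weight $\chi$ of any growth with $\chi(1)>0$, the completion of $(\cH,d_\chi)$ consists of the $u\in\E^1$ with $\int_X\chi(\lambda u)\,\omega_u^n<\infty$ for \emph{every} $\lambda>0$. For $\chi\in\mathcal W_p^+$ this is \cite[Theorem 2]{Da1}.

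Parts of Theorem \ref{A} have precedents. In K\"ahler classes, Lempert \cite{L1,L2} proposed invariant Lagrangians as the natural setting for the results of \cite{Da1}. He introduced the associated energy classes, and proved a principle of least action and a triangle inequality for the rise. Complete geodesic $L^p$ metrics were constructed by approximation in big and nef classes by Di Nezza--Lu \cite{DL}, and in big classes by Gupta \cite{Gu}. Our proof uses only the $d_1$ theory and the estimate that we state next.

\subsection{The Optimal Comparison of Distance and Energy}

Put $I_N(u,v)=\|u-v\|_{N,u}+\|u-v\|_{N,v}$ and
\[
c_n=2^{\frac1{n+1}}-1>\frac{\log 2}{n+1}.
\]
The following is our main result.

\begin{maintheorem}\label{B}
For every invariant norm $N$ and all $u,v\in\E^1$ we have $c_n\|u-v\|_{N,u}\le d_N(u,v)$, and
\begin{equation}\label{main}
\frac{c_n}{2}\,I_N(u,v)\le d_N(u,v)\le I_N(u,v).
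\end{equation}
On every $(X,\theta)$, the constants $c_n/2$ and $1$ in \eqref{main} are the best ones that do not depend on $N$.
\end{maintheorem}

Behind this is an inequality that is sharp for each weight separately. By a \emph{weight} we mean a convex function $\chi:\R\to[0,\infty)$ with $\chi(0)=0$ and $\chi(x)\to\infty$ as $|x|\to\infty$. It need not be even. Write $dr^n=nr^{n-1}dr$ and set
\begin{equation}\label{flat}
\chi^\flat(y)=\inf_{\lambda\ge0}\int_0^1\chi(y-\lambda r)\,dr^n .
\end{equation}

\begin{maintheorem}\label{C}
For every weight $\chi$ and all $u,v\in\E^1$,
\begin{equation}\label{weight}
\int_X\chi^\flat(v-u)\,\theta_u^n\le\int_0^1\chi(\rho[u,v]).
\end{equation}
On every $(X,\theta)$, the function $\chi^\flat$ is the pointwise largest nonnegative Borel function with this property.
\end{maintheorem}

Writing $d_p$ for the metric of the $L^p$ norm, we obtain:

\begin{maincorollary}\label{D}
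Let $1\le p<\infty$. On every $(X,\theta)$ the best constant in
\[
c_{n,p}\Big(\int_X|u-v|^p\,\theta_u^n\Big)^{1/p}\le d_p(u,v)
\]
is $c_{n,p}=\min_{\lambda\ge0}\big(\int_0^1|1-\lambda r|^p\,dr^n\big)^{1/p}$. In particular $c_{n,1}=c_n$ and $c_{n,2}=\frac1{n+1}$.
\end{maincorollary}

\begin{proof}
For $\chi(x)=|x|^p$ we have $\chi^\flat(y)=c_{n,p}^py^p$ if $y\ge0$, and $\chi^\flat(y)=|y|^p\ge c_{n,p}^p|y|^p$ if $y\le0$. So Theorem \ref{C} gives the first claim. The value of $c_{n,1}$ is computed in Lemma \ref{compute}. Finally, $c_{n,2}^2$ is the minimum of $1-\frac{2n}{n+1}\lambda+\frac n{n+2}\lambda^2$.
\end{proof}

The proof of \eqref{old} in \cite{Da1} passes through $\omega_u^n\le2^n\omega_{(u+v)/2}^n$, and so loses an exponential factor. We instead follow the Monge--Amp\`ere measure of $P(u+s,v)$ as $s$ increases, and bound the rate at which its mass leaves the contact set with $u+s$ (Proposition \ref{key}). Such families of envelopes are familiar from \cite{RWN,Da1}. Our bound is related to the homothety estimate for sublevel sets of convex functions used in \cite{DGS}. The new point is that it holds for arbitrary pairs of potentials, and on each set $\{v-u>\sigma\}$ separately.

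\subsection{The $\mathcal J$--Functional and the $d_1$ Metric}

For $u\in\E^1(X,\omega)$ let $\mathcal J(u)=\int_Xu\,\omega^n-AM(u)$, and put
\[
\kappa_n=\frac{2}{n+1}\Big(\frac n{n+1}\Big)^n.
\]
Darvas, George and Smith \cite[Theorem 1.1]{DGS} proved that
\[
\kappa_n\mathcal J(u)-D\le d_1(0,u)\le2\mathcal J(u)+D
\]
for torus invariant potentials with $AM(u)=0$ on a toric manifold, where $D=D(X,\omega)$. They showed that the coefficients are sharp, proved a version for geodesic rays, and conjectured the inequalities for all compact K\"ahler manifolds. The upper bound is known in general \cite{Da1}. We prove the lower bound, with no additive constant.

\begin{maintheorem}\label{J}
If $u\in\E^1(X,\omega)$ and $AM(u)=0$, then
\[
\kappa_n\mathcal J(u)\le\kappa_n\int_X|u|\,\omega^n\le d_1(0,u).
\]
\end{maintheorem}

\paragraph{Future work.} Theorem \ref{B} gives the best constants for the sum $I_N$ over all norms, and Corollary \ref{D} gives the best constant for each of its two terms when $N=L^p$. We do not determine the best constants for the sum when one norm is fixed. For $N=L^1$, Remark \ref{sum} places the best $K$ in $I_N\le Kd_N$ between $2(n+1)$ and $(1+\frac1n)^n(n+1)$. These agree only for $n=1$.

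\section{Preliminaries}

\subsection{Invariant norms}

Our reference is \cite[Chapters 1 and 2]{BS}. An invariant norm assigns to each measurable $f$ on $(0,1)$ a number $N(f)\in[0,\infty]$ that depends only on the distribution of $|f|$. It is homogeneous and subadditive, and $0\le f_k\nearrow f$ implies $N(f_k)\nearrow N(f)$. Moreover $C^{-1}\|f\|_{L^1}\le N(f)\le C\|f\|_{L^\infty}$ for some $C>0$. Such a norm is monotone and satisfies Fatou's lemma, so it is lower semicontinuous on $L^1(0,1)$.

For integrable functions $f,g$ on possibly different probability spaces, write $f\prec g$ if $\int_0^af^*\le\int_0^ag^*$ for all $a\in(0,1]$. By \cite[Chapter 2, Theorem 4.6]{BS}, $f\prec g$ implies $N(f^*)\le N(g^*)$. We also have the elementary formula
\begin{equation}\label{kyfan}
\int_0^af^*=\inf_{s\ge0}\Big(as+\int(|f|-s)_+\Big).
\end{equation}
Therefore
\begin{equation}\label{hlp}
\int(|f|-s)_+\le\int(|g|-s)_+\ \text{ for all }s\ge0\quad\Longrightarrow\quad N(f^*)\le N(g^*).
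\end{equation}

We will need a compactness lemma.

\begin{lemma}\label{compact}
A nonincreasing $\rho\in L^1(0,1)$ is determined by the function $D_\rho(s)=\int_0^1|\rho-s|$. If $\rho_k\in L^1(0,1)$ are nonincreasing and $D_{\rho_k}$ converges uniformly on $\R$, then $\rho_k$ converges in $L^1$.
\end{lemma}

\begin{proof}
The measure $D_\rho''/2$ is the distribution of $\rho$, which gives the first claim. For $s\ge0$ we have $\int(|\rho_k|-s)_+=\frac12(D_{\rho_k}(s)+D_{\rho_k}(-s))-s$. These functions of $s$ converge uniformly, and each tends to $0$ as $s\to\infty$. Hence the $\rho_k$ are uniformly integrable. By the theorems of Helly and Vitali they are relatively compact in $L^1$, and by the first claim they have only one limit point.
\end{proof}

\subsection{Finite energy potentials in big classes}

Elements of $\E^\infty$ are locally bounded on the ample locus of $\{\theta\}$, which is Zariski open. Their products are Bedford--Taylor products on this set, extended by zero, and we ignore its complement. Every product $\theta_{u_1}\wedge\dots\wedge\theta_{u_n}$ with $u_j\in\E^\infty$ is a probability measure. So is the non-pluripolar measure $\theta_u^n$ for $u\in\E^1$. These products are local in the plurifine topology \cite{BT,BEGZ}.

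Let $S=\theta_{u_1}\wedge\dots\wedge\theta_{u_{n-1}}$ with $u_j\in\E^\infty$, and let $\phi,\psi\in\E^\infty$. Applying locality to $\max(\phi,\psi+\varepsilon)$ and letting $\varepsilon\searrow0$ gives the standard inequality
\begin{equation}\label{max}
\theta_{\max(\phi,\psi)}\wedge S\ge\one_{\{\phi>\psi\}}\theta_\phi\wedge S+\one_{\{\phi\le\psi\}}\theta_\psi\wedge S .
\end{equation}
Using it one factor at a time, we get for $\phi_1,\dots,\phi_n\ge\psi$ in $\E^\infty$ that
\begin{equation}\label{contact}
\theta_{\phi_1}\wedge\dots\wedge\theta_{\phi_n}\ge\one_{\{\phi_1=\dots=\phi_n=\psi\}}\,\theta_\psi^n .
\end{equation}
If $f,g$ are linear combinations of differences of elements of $\E^\infty$, then by \cite[Theorem 1.14]{BEGZ}
\begin{equation}\label{ibp}
\int_Xf\,\ddb g\wedge S=\int_Xg\,\ddb f\wedge S .
\end{equation}
The measure $\theta_{P(\phi,\psi)}^n$ is carried by $\{P(\phi,\psi)=\min(\phi,\psi)\}$, by \cite[Lemma 3.7]{DDL1}. The energy is normalized by $AM(V_\theta)=0$ and satisfies
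\begin{equation}\label{am}
AM(\phi)-AM(\psi)=\frac1{n+1}\sum_{j=0}^n\int_X(\phi-\psi)\,\theta_\psi^j\wedge\theta_\phi^{n-j}.
\end{equation}

From \cite{DDL2} we use the following. The metric space $(\E^1,d_1)$ is complete. The weak geodesic $t\mapsto u_t$ joining $u_0,u_1\in\E^1$, defined as the upper envelope of subgeodesics, satisfies $d_1(u_a,u_b)=|b-a|\,d_1(u_0,u_1)$. For $u\in\E^1$, the cutoffs $u^k=\max(u,V_\theta-k)$ satisfy $d_1(u^k,u)=AM(u^k)-AM(u)\to0$. It is clear from the definitions that $d_1(u+s,v+s)=d_1(u,v)$, and that $t\mapsto u_t-st$ is the weak geodesic joining $u_0$ and $u_1-s$.

Finally, let $\theta=\omega$ and $u_0,u_1\in\cH$. Then $u_t$ is the limit in $C^1([0,1]\times X)$ of smooth curves $u_t^\varepsilon$ in $\cH$ with the same endpoints \cite{C}. Also, $d_1(u_0,u_1)=\int_X|\dot u_t|\,\omega_{u_t}^n$ for all $t\in[0,1]$, by \cite[Theorem 1]{Da1}.

\section{Rooftop Envelopes and the Rise}

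Fix $u,v\in\E^\infty$ and put $h=v-u$, a bounded function. For $s\in\R$ define
\[
\psi_s=P(u+s,v),\qquad A_s=\{\psi_s=u+s<v\},\qquad B_s=\{\psi_s=v\},
\]
\[
\mu_s=\one_{A_s}\theta_{\psi_s}^n,\qquad \nu_s=\one_{B_s}\theta_{\psi_s}^n,\qquad F(s)=\mu_s(X).
\]
The sets $A_s\subset\{h>s\}$ and $B_s\subset\{h\le s\}$ are disjoint, and $\theta_{\psi_s}^n=\mu_s+\nu_s$. By \eqref{contact} we have $\mu_s\le\theta_u^n$. Moreover $\mu_s=\theta_u^n$ for $s<\inf h$, and $\mu_s=0$ for $s\ge\sup h$.

\begin{lemma}\label{mixed}
Let $s<t$, $\delta=t-s$, $w=\psi_t-\psi_s$ and $M_j=\theta_{\psi_s}^j\wedge\theta_{\psi_t}^{n-j}$ for $0\le j\le n$. Then $0\le w\le\delta$, with $w=\delta$ on $A_t$. Also $\mu_t\le\mu_s$ and $\nu_s\le\nu_t$. For every Borel set $O$,
\begin{equation}\label{mixedest}
\delta\mu_t(O)\le\int_Ow\,dM_j\le\delta\big(\mu_t(O)+F(s)-F(t)\big).
\end{equation}
\end{lemma}

\begin{proof}
The definition of the envelope gives
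\[
\psi_t-t\le\psi_s-s\le u,\qquad \psi_s\le\psi_t\le v.
\]
The first chain consists of equalities on $A_t$, and the second on $B_s$. Thus $0\le w\le\delta$, with $w=\delta$ on $A_t$ and $w=0$ on $B_s$. By \eqref{contact}, $M_j\ge\mu_t$ and $M_j\ge\nu_s$. Since $A_t\cap B_s=\emptyset$, we can write
\[
M_j=\mu_t+\nu_s+R_j,\qquad R_j\ge0,\qquad R_j(X)=F(s)-F(t).
\]
The cases $j=n$ and $j=0$ give $\mu_t\le\mu_s$ and $\nu_s\le\nu_t$. Integrating $w$ over $O$ gives \eqref{mixedest}.
\end{proof}

In particular, $F$ decreases from $1$ to $0$.

\begin{proposition}\label{riseprop}
For $u,v\in\E^1$ there is a unique nonincreasing $\rho=\rho[u,v]\in L^1(0,1)$ satisfying \eqref{rise}. It has the following properties.
\begin{itemize}
\item[(i)] If $u,v\in\E^\infty$, then $|\{\rho>s\}|=F(s)$ at the continuity points of $F$.
\item[(ii)] $\rho[u^k,v^k]\to\rho$ in $L^1$, and $\int_0^1\rho=AM(v)-AM(u)$.
\item[(iii)] $\rho[v,u]$ has the same distribution as $-\rho$.
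\item[(iv)] $|\{\rho>s\}|\le\theta_u^n(\{v-u>s\})$ and $|\{\rho<s\}|\le\theta_v^n(\{v-u<s\})$ for all $s\in\R$.
\item[(v)] If $\theta=\omega$ and $u_t$ is the weak geodesic from $u\in\cH$ to $v\in\cH$, then for each $t\in[0,1]$ the distribution of $\dot u_t$ under $\omega_{u_t}^n$ is that of $\rho$.
\end{itemize}
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{compact}. For $u,v\in\E^\infty$, define $\rho$ by (i). By \eqref{am} and \eqref{mixedest},
\[
(t-s)F(t)\le AM(\psi_t)-AM(\psi_s)\le(t-s)F(s),\qquad s<t.
\]
Since $\psi_t=v$ for large $t$, summing over fine partitions gives
\[
AM(v)-AM(\psi_s)=\int_s^\infty F=\int_0^1(\rho-s)_+ .
\]
For $s<\inf h$ this says that $\int\rho=AM(v)-AM(u)$. Hence, for every $s$,
\[
d_1(u+s,v)=2\int_0^1(\rho-s)_+-\int_0^1(\rho-s)=\int_0^1|\rho-s|.
\]

For $u,v\in\E^1$, the triangle inequality shows that $d_1(u^k+s,v^k)\to d_1(u+s,v)$ uniformly in $s$. Lemma \ref{compact} now gives existence and (ii). Part (iii) follows from $d_1(v+s,u)=d_1(u-s,v)$, and (v) follows from $d_1(u,v-s)=\int_X|\dot u_t-s|\,\omega_{u_t}^n$.

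For $u,v\in\E^\infty$ we have $|\{\rho>s\}|\le F(s)\le\theta_u^n(\{h>s\})$. In general put $O_k=\{\min(u,v)>V_\theta-k\}$. By locality,
\begin{equation}\label{cutoff}
v^k-u^k=v-u\ \text{ and }\ \theta_{u^k}^n=\theta_u^n\ \text{ on }O_k,\qquad \theta_u^n(O_k)\nearrow1 .
\end{equation}
All measures involved have mass one, so
\[
|\{\rho>s\}|\le\liminf_k|\{\rho[u^k,v^k]>s\}|\le\lim_k\theta_{u^k}^n(\{v^k-u^k>s\})=\theta_u^n(\{v-u>s\}).
\]
The second inequality in (iv) follows from the first and (iii).
\end{proof}

\section{The Sharp Energy Estimates}

We keep the notation of Section 3 for $u,v\in\E^\infty$. The next estimate is the main step of the paper.

\begin{proposition}\label{key}
Let $s<t$, $\delta=t-s$ and $\pi=\mu_s-\mu_t$. For every bounded, continuous, nondecreasing $\Theta:\R\to[0,\infty)$,
\begin{equation}\label{keyest}
\int_X\Theta(h)(h-s)\,d\pi\le n\delta\int_X\Theta(h)\,d\mu_t+(n+1)\,\delta\,\pi(X)\sup\Theta .
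\end{equation}
\end{proposition}

\begin{proof}
It suffices to prove that for every $\sigma\in\R$,
\begin{equation}\label{level}
\int_{\{h>\sigma\}}(h-t)\,d\pi\le n\delta\big(\mu_t(\{h>\sigma\})+\pi(X)\big).
\end{equation}
Indeed, replacing $h-t$ by $h-s$ adds at most $\delta\pi(X)$ to the left side. And $\Theta(h)$ is the integral of $\one_{\{h>\sigma\}}$ against a positive measure in $\sigma$ of mass at most $\sup\Theta$. Also, \eqref{level} for $\sigma<t$ follows from the case $\sigma=t$. So we assume $\sigma\ge t$.

Put $w=\psi_t-\psi_s$, $\eta=v-\psi_t\ge0$ and
\[
T=\sum_{j=0}^{n-1}\theta_{\psi_s}^j\wedge\theta_{\psi_t}^{n-1-j},\qquad Lf=\ddb f\wedge T .
\]
Then
\begin{equation}\label{Ls}
Lw=\theta_{\psi_t}^n-\theta_{\psi_s}^n=(\nu_t-\nu_s)-\pi,\qquad
L\eta=(\theta_v-\theta_{\psi_t})\wedge T\ge-\sum_{j=0}^{n-1}M_j .
\end{equation}
Let $a=(\sigma-t)/\delta\ge0$, $g=\eta-aw$ and $O=\{g>0\}$. With $\phi=(v+a\psi_s)/(1+a)\in\E^\infty$ we have
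\[
g=(1+a)(\phi-\psi_t),\qquad g_+=(1+a)\big(\max(\phi,\psi_t)-\psi_t\big).
\]
So \eqref{max} gives $Lg_+\ge\one_OLg$. Since $w\ge0$, integration by parts \eqref{ibp} yields
\[
\int_Og\,Lw=\int_Xg_+\,Lw=\int_Xw\,Lg_+\ge\int_Ow\,Lg .
\]
After substituting $g=\eta-aw$, the terms containing $a$ cancel, and we get $\int_O\eta\,Lw\ge\int_Ow\,L\eta$. The function $\eta$ vanishes on $B_t$, which carries $\nu_t-\nu_s$. Hence \eqref{Ls} and \eqref{mixedest} give
\begin{equation}\label{green}
\int_O\eta\,d\pi\le\sum_{j=0}^{n-1}\int_Ow\,dM_j\le n\delta\big(\mu_t(O)+\pi(X)\big).
\end{equation}

It remains to locate $O$. We have $\eta\ge h-t$ and $aw\le\sigma-t$, both with equality on $A_t$. Thus $g\ge h-\sigma$, with equality on $A_t$. It follows that $\{h>\sigma\}\subset O$ and $\mu_t(O)=\mu_t(\{h>\sigma\})$. Since $\eta\ge\max(h-t,0)$, estimate \eqref{green} implies \eqref{level}.
\end{proof}

\begin{theorem}\label{weightthm}
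Inequality \eqref{weight} holds for every weight $\chi$ and all $u,v\in\E^1$.
\end{theorem}

\begin{proof}
\emph{Step 1: a pointwise inequality.} For now let $\chi:\R\to\R$ be any smooth convex Lipschitz function that is bounded below, and define $\chi^\flat$ by \eqref{flat}. Put
\[
G(x,y)=\int_0^1\chi\big(rx+(1-r)y\big)\,dr^n,
\]
so that $\chi^\flat(y)=\inf_{x\le y}G(x,y)$. Let
\[
\Theta(x,y)=\frac1n\big(\partial_xG(x,y)\big)_+=\Big(\int_0^1\chi'\big(rx+(1-r)y\big)\,r^n\,dr\Big)_+ .
\]
The function $\Theta$ is continuous and nondecreasing in each variable, and $0\le\Theta\le\textup{Lip}(\chi)/(n+1)$. Integration by parts in $r$ gives $(x-y)\partial_xG=n\chi(x)-nG$. Therefore
\[
G(x,y)\le\chi(x)+(y-x)\Theta(x,y),\qquad x\le y .
\]
Fix $s_0\le x\le y$. Since $G(\cdot,y)$ is convex,
\[
G(x,y)-n\int_{s_0}^x\Theta(\xi,y)\,d\xi=\min_{\xi\in[s_0,x]}G(\xi,y)\ge\chi^\flat(y).
\]
Combining the last two formulas, we obtain
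\begin{equation}\label{pointwise}
\chi^\flat(y)\le\chi(x)+(y-x)\Theta(x,y)-n\int_{s_0}^x\Theta(\xi,y)\,d\xi,\qquad s_0\le x\le y .
\end{equation}

\emph{Step 2: potentials in $\E^\infty$.} Let $u,v\in\E^\infty$. Fix an interval that contains $[\inf h,\sup h]$ in its interior, and divide it by points $s_0<\dots<s_k$ into parts of length $\delta$. For $0\le i<k$ put $\pi_i=\mu_{s_i}-\mu_{s_{i+1}}\ge0$. Then $\pi_i$ is carried by $\{h>s_i\}$, and
\[
\sum_i\pi_i=\theta_u^n,\qquad \mu_{s_{i+1}}=\sum_{j>i}\pi_j .
\]
Apply \eqref{keyest} to $s_i<s_{i+1}$ and $\Theta(s_i,\cdot)$, and sum over $i$:
\begin{align*}
\sum_i\int_X(h-s_i)\Theta(s_i,h)\,d\pi_i
&\le\sum_j\int_Xn\delta\sum_{i<j}\Theta(s_i,h)\,d\pi_j+\delta\,\textup{Lip}(\chi)\\
&\le\sum_j\int_X\Big(n\int_{s_0}^{s_j}\Theta(\xi,h)\,d\xi\Big)d\pi_j+\delta\,\textup{Lip}(\chi).
\end{align*}
The second line uses the monotonicity of $\Theta$ in its first variable. Now integrate \eqref{pointwise}, with $x=s_j$ and $y=h$, against $\pi_j$, and sum over $j$. By the estimate above,
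\[
\int_X\chi^\flat(h)\,\theta_u^n\le\sum_j\chi(s_j)\big(F(s_j)-F(s_{j+1})\big)+\delta\,\textup{Lip}(\chi).
\]
As $\delta\to0$, the right side tends to $\int_0^1\chi(\rho[u,v])$, by Proposition \ref{riseprop}(i).

\emph{Step 3: approximation.} A Lipschitz weight is the uniform limit of its mollifications, and $\chi\mapsto\chi^\flat$ preserves uniform convergence. So \eqref{weight} holds for Lipschitz weights and $u,v\in\E^\infty$. For $u,v\in\E^1$, \eqref{cutoff} and $\chi^\flat\ge0$ give
\[
\int_{O_k}\chi^\flat(v-u)\,\theta_u^n\le\int_X\chi^\flat(v^k-u^k)\,\theta_{u^k}^n\le\int_0^1\chi(\rho[u^k,v^k]).
\]
We let $k\to\infty$ and use Proposition \ref{riseprop}(ii).

Finally, any weight $\chi$ is the increasing limit of the Lipschitz weights $\chi_j(x)=\inf_z(\chi(z)+j|x-z|)$. For fixed $y$, the continuous functions $\lambda\mapsto\int_0^1\chi_j(y-\lambda r)\,dr^n$ increase with $j$ and tend to $\infty$ as $\lambda\to\infty$. Dini's theorem gives $\chi_j^\flat(y)\nearrow\chi^\flat(y)$, and monotone convergence finishes the proof.
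\end{proof}

We now compute $\chi^\flat$ for the weights that are homogeneous of degree one.

\begin{lemma}\label{compute}
Let $0<\beta<1$, $\chi(x)=|x|+(1-2\beta)x$ and $\lambda_\beta=\beta^{-1/(n+1)}$. Then $\chi^\flat(y)=2\beta|y|$ for $y\le0$, and $\chi^\flat(y)=2\beta(\lambda_\beta-1)y$ for $y\ge0$. For $y=1$ the infimum in \eqref{flat} is attained at $\lambda_\beta$. In particular, taking $\beta=1/2$, we have $c_{n,1}=c_n$.
\end{lemma}

\begin{proof}
For $y\le0$ the infimum is attained at $\lambda=0$. By homogeneity it remains to treat $y=1$. Since $\chi(x)=2x_+-2\beta x$, for $\lambda\ge1$ we have
\[
\int_0^1\chi(1-\lambda r)\,dr^n=\frac{2\lambda^{-n}}{n+1}-2\beta\Big(1-\frac{n\lambda}{n+1}\Big).
\]
This has a critical point at $\lambda_\beta>1$, with value $2\beta(\lambda_\beta-1)$. The left side is convex in $\lambda\ge0$, so this is its minimum.
\end{proof}

\begin{corollary}\label{compare}
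For every invariant norm $N$ and all $u,v\in\E^1$,
\begin{equation}\label{twosided}
c_n\|u-v\|_{N,u}\le d_N(u,v)\le\|(v-u)_+\|_{N,u}+\|(u-v)_+\|_{N,v}.
\end{equation}
Consequently \eqref{main} holds.
\end{corollary}

\begin{proof}
Let $s\ge0$ and $\chi(x)=(|x|-s)_+$. By Jensen's inequality and Lemma \ref{compute}, $\chi^\flat(y)\ge(c_n|y|-s)_+$. With $\rho=\rho[u,v]$, Theorem \ref{weightthm} gives
\[
\int_X(c_n|u-v|-s)_+\,\theta_u^n\le\int_0^1(|\rho|-s)_+ ,
\]
and the first inequality follows from \eqref{hlp}. The second follows from $N(\rho)\le N(\rho_+)+N((-\rho)_+)$ and Proposition \ref{riseprop}(iv). By Proposition \ref{riseprop}(iii), $d_N$ is symmetric, so \eqref{twosided} implies \eqref{main}.
\end{proof}

\section{The Metric Spaces $(\E_N,d_N)$}

In this section we prove Theorem \ref{A}. In K\"ahler classes the next lemma is essentially Lempert's integrated triangle inequality \cite[Lemma 4.3]{L2}. We deduce it from the triangle inequality for $d_1$.

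\begin{lemma}\label{triangle}
For $u,v,w\in\E^1$ we have $d_N(u,w)\le d_N(u,v)+d_N(v,w)$.
\end{lemma}

\begin{proof}
By \eqref{rise} and Proposition \ref{riseprop}(ii),
\[
2\int_0^1(\rho[u,v]-s)_+=d_1(u+s,v)+AM(v)-AM(u)-s .
\]
Since $d_1(u+s+t,w)\le d_1(u+s,v)+d_1(v+t,w)$, it follows that
\[
\int_0^1(\rho[u,w]-s-t)_+\le\int_0^1(\rho[u,v]-s)_++\int_0^1(\rho[v,w]-t)_+ .
\]
By Proposition \ref{riseprop}(iii), the same holds with each $\rho$ replaced by $-\rho$. Adding the two, we see that for $s,t\ge0$ it holds with each $\rho$ replaced by $|\rho|$. Now \eqref{kyfan} gives $\rho[u,w]\prec\rho[u,v]^*+\rho[v,w]^*$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(i)]
The function $(u-V_\theta)_+$ is bounded for every $u\in\E^1$. So \eqref{twosided} shows that
\[
\E_N=\{u\in\E^1:\ d_N(u,V_\theta)<\infty\}.
\]
Since $d_1\le Cd_N$, Lemma \ref{triangle} shows that $d_N$ is a metric on this set.

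A $d_N$--Cauchy sequence $u_j$ has a $d_1$--limit $u\in\E^1$. By Lemma \ref{compact}, $\rho[u_j,u_k]\to\rho[u_j,u]$ in $L^1$ as $k\to\infty$. Lower semicontinuity of $N$ gives $d_N(u_j,u)\le\liminf_kd_N(u_j,u_k)$. Hence $u\in\E_N$ and $d_N(u_j,u)\to0$.

Let $u_t$ be the weak geodesic joining $u_0,u_1\in\E_N$, and let $0\le a<b\le1$. Since $u_t-st$ is a $d_1$--geodesic for each $s\in\R$,
\[
d_1\big(u_a+(b-a)s,u_b\big)=(b-a)\,d_1(u_0+s,u_1).
\]
By \eqref{rise} this means that $\rho[u_a,u_b]=(b-a)\rho[u_0,u_1]$. Thus $u_t\in\E_N$, and $t\mapsto u_t$ is a $d_N$--geodesic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(ii)]
By \eqref{twosided}, $d_N(u,u^k)\le\|(V_\theta-u-k)_+\|_{N,u}$. So $\E_N^0$ lies in the closure of $\E^\infty$. Conversely, if $\phi\in\E^\infty$ and $k$ is so large that $\phi\ge V_\theta-k$, then $(V_\theta-u-k)_+\le|\phi-u|$. By \eqref{twosided} again,
\[
c_n\lim_{k\to\infty}\|(V_\theta-u-k)_+\|_{N,u}\le\inf_{\phi\in\E^\infty}d_N(u,\phi).\qedhere
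\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(iii)]
The statement about path length is a form of the principle of least action of \cite{L1}. We include a short proof.

Let $u,v\in\cH$ with $\omega_v^n\le K\omega_u^n$, where $K\ge1$. For $s\ge0$ we have $K(|x|-s)_+\le(K|x|-s)_+$. By \eqref{hlp} and Proposition \ref{riseprop}(iv), this gives
\[
\|f\|_{N,v}\le K\|f\|_{N,u},\qquad d_N(u,v)\le K\|v-u\|_{N,u}.
\]
Hence, along a smooth curve $[0,1]\ni t\mapsto\alpha_t\in\cH$, the speed $\|\dot\alpha_t\|_{N,\alpha_t}$ is continuous, and $d_N(\alpha_t,\alpha_{t+\delta})\le\delta\|\dot\alpha_t\|_{N,\alpha_t}+O(\delta^2)$ uniformly in $t$. By Lemma \ref{triangle}, $d_N(\alpha_0,\alpha_1)$ is at most the length of $\alpha$.

For the converse, let $u_0,u_1\in\cH$ and $\rho=\rho[u_0,u_1]$, and let $u_t^\varepsilon\to u_t$ be as in Section 2.2. The functions $\dot u_0,\dot u_1$ are continuous, $X$ is connected, and $\omega_{u_0}^n,\omega_{u_1}^n$ have full support. By Proposition \ref{riseprop}(v), both functions have the same range $[a,b]$, and this interval is the support of the distribution of $\rho$. So $\rho$ extends continuously to $[0,1]$, with range $[a,b]$. Convexity in $t$ gives $a\le\dot u_t\le b$.

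Fix $t$, and let $\rho_\varepsilon$ be the nonincreasing rearrangement of $\dot u_t^\varepsilon$ with respect to $\omega_{u_t^\varepsilon}^n$. These measures converge weakly to $\omega_{u_t}^n$, and $\dot u_t^\varepsilon\to\dot u_t$ uniformly. Therefore $\rho_\varepsilon\to\rho$ pointwise on $(0,1)$, and $a-o(1)\le\rho_\varepsilon\le b+o(1)$. By monotonicity the convergence is uniform, so $N(\rho_\varepsilon)\to N(\rho)$. By dominated convergence, the length of $u^\varepsilon$ tends to $d_N(u_0,u_1)$.

It remains to find the closure of $\cH$ in $\E_N$. By \cite{BK}, every bounded $\omega$-psh function $u$ is a decreasing limit of potentials $u_j\in\cH$. Suppose that $N(\one_{(0,\varepsilon)})\to0$. The functions $u_j-u$ are uniformly bounded and tend to $0$ in $\omega_u^n$--measure, so $d_N(u,u_j)\le\|u_j-u\|_{N,u}\to0$. Thus $\cH$ and $\E^\infty$ have the same closure, which is $\E_N^0$.

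Otherwise $N$ is equivalent to the $L^\infty$ norm. Then \eqref{twosided} shows that $d_N$ is equivalent to the uniform distance on $\cH$, and is dominated by a multiple of it on $\E^\infty$. So the closure of $\cH$ is its uniform closure. By \cite{BK} and Dini's theorem, this is $\PSH(X,\omega)\cap C^0(X)$.
\end{proof}

\begin{remark}
Let $\theta=\omega$, and let $N(f)=\inf\{r>0:\int\chi(f/r)\le\chi(1)\}$ for a finite Young weight $\chi$ with $\chi(1)>0$. Then $N(\one_{(0,\varepsilon)})\to0$. By convexity and dominated convergence, $u\in\E_N^0$ exactly when $\int_X\chi(\lambda u)\,\omega_u^n<\infty$ for all $\lambda>0$. If $u_j\in\cH$ decrease to such a $u$, then $d_N(u,u_j)\le\|u_j-u\|_{N,u}\to0$. Hence for $\chi\in\mathcal W_p^+$ our $d_N$ agrees with the metric $d_\chi$ of \cite{Da1} on the whole energy class.
\end{remark}

\section{Optimality of the Constants}

We build extremal pairs from radial functions in a small ball, so that they exist on every $(X,\theta)$. The affine profiles used below are modelled on the example on a simplex in \cite[Section 4]{DGS}.

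\begin{lemma}\label{model}
There is $m\in(0,1]$, depending only on $(X,\theta)$, with the following property. Let $0=r_0<\dots<r_l=1$, $J_i=[r_{i-1},r_i]$ and $m_i=m(r_i^n-r_{i-1}^n)$. Let $\varrho$ be continuous on $[0,1]$ and affine on each $J_i$, with $\varrho(1)=0$. Then there are $u,v\in\E^\infty$ such that:
\begin{itemize}
\item[(i)] the distribution of $\rho[u,v]$ is $(1-m)\delta_0+m\,\varrho_*(dr^n)$;
\item[(ii)] the distribution of $v-u$ under $\theta_u^n$ is $(1-m)\delta_0+\sum_im_i\,\delta_{\max_{J_i}\varrho}$;
\item[(iii)] the distribution of $v-u$ under $\theta_v^n$ is $(1-m)\delta_0+\sum_im_i\,\delta_{\min_{J_i}\varrho}$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{A potential with one pole.} By \cite{De} there is a $\theta$-psh function that is smooth and strictly $\theta$-psh near some point $x_0$ of the ample locus. Taking its maximum with $V_\theta-C$ for large $C$, we may assume that it lies in $\E^\infty$. Choose coordinates $z$ centered at $x_0$ and a local potential $q$ of $\theta$. Add $2\gamma\log|z|$ times a cutoff function equal to $1$ near $x_0$. For small $\gamma>0$ the result is $\theta$-psh. Inside a coordinate ball, take its maximum with $\gamma\log|z|-q-C'$, where $C'$ is so large that nothing changes near the boundary. After rescaling $z$ and adding a constant to $q$, we obtain $\phi\in\PSH(X,\theta)$ such that $\phi-V_\theta$ is bounded away from $x_0$ and
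\[
q+\phi=\tau:=\gamma\log|z|\qquad\text{on }U=\{|z|<1\}.
\]
Let $m$ be the mass of $(\ddb\tau)^n$ at the origin.

\emph{Radial modifications.} Let $f$ be a convex piecewise affine function on $[0,1]$ with slopes at most $-1$. Put $\hat f(t)=\max_{r\in[0,1]}(rt-f(r))$. This function is convex, nondecreasing and bounded below, and it equals $t-f(1)$ for $t\ge-1$. So we may define $u_f\in\E^\infty$ by
\[
u_f=\hat f(\tau)-q\ \text{ on }U,\qquad u_f=\phi-f(1)\ \text{ on }X\setminus U .
\]
By Stokes' theorem, $\theta_{u_f}^n(\{\tau\le t\})=m\hat f'(t+)^n$ for $t<0$. Equivalently,
\begin{equation}\label{radial}
\tau_*\big(\one_U\theta_{u_f}^n\big)=m\,(f')_*(dr^n).
\end{equation}
The remaining mass $1-m$ lies on $X\setminus U$.

Choose $\Lambda>\sup|\varrho'|$. Take $f$ affine on each $J_i$, with $f(1)=0$, with slopes at most $-1-\Lambda$, and such that $f'$ increases by at least $3\Lambda$ at each of $r_1,\dots,r_{l-1}$. Then $g=f-\varrho$ is convex with slopes at most $-1$, and $g'$ increases by at least $\Lambda$ at the same points. Put $u=u_f$ and $v=u_g$. These agree on $X\setminus U$.

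\emph{Proof of (ii) and (iii).} Let $\ell_i$ be the affine function that equals $f$ on $J_i$, and let $t_i$ be its slope. By \eqref{radial}, $\theta_u^n$ gives mass $m_i$ to the sphere $\{\tau=t_i\}$. On this sphere
\[
v-u=\hat g(t_i)-\hat f(t_i)=\max_{[0,1]}(\ell_i-g)=\max_{[0,1]}\big(\varrho-(f-\ell_i)\big)=\max_{J_i}\varrho,
\]
because $f-\ell_i\ge\Lambda\,\textup{dist}(\cdot,J_i)$. This proves (ii), and exchanging $f$ and $g$ proves (iii).

\emph{Proof of (i).} Fix $s\in\R$ and let $e=\max(f-s,g)$. We claim that $\psi_s=P(u+s,v)$ equals $u_e$. Clearly $u_e\le\psi_s\le\min(u+s,v)$, with equalities outside $\{\tau<-1\}$. The function $\Psi(t)=\sup_{\{\tau=t\}}(q+\psi_s)$ is convex and nondecreasing. It equals $t-e(1)$ on $[-1,0)$, and we extend it to $t\ge0$ by this formula. Then $\Psi\le\min(\hat f+s,\hat g)$ on $\R$. So every supporting line $t\mapsto rt-c$ of $\Psi$ has $r\in[0,1]$ and $c\ge e(r)$. Hence $\Psi\le\hat e$, which proves the claim.

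Let $r$ be a point where $e$ is differentiable, and put $t=e'(r)$. If $\varrho(r)>s$, then $e=f-s$ near $r$, and
\[
\hat e(t)=\hat f(t)+s=rt-f(r)+s<rt-g(r)\le\hat g(t).
\]
So $\{\tau=t\}\subset A_s$. If $\varrho(r)<s$, then $e=g$ near $r$ and $\{\tau=t\}\subset B_s$. The set $X\setminus U$ lies in $A_s$ for $s<0$, and in $B_s$ for $s\ge0$. Applying \eqref{radial} to $e$, we get for all but finitely many $s$
\[
F(s)=(1-m)\one_{\{s<0\}}+m\int_{\{\varrho>s\}}dr^n .
\]
Now (i) follows from Proposition \ref{riseprop}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The inequality is Theorem \ref{weightthm}. Suppose that it holds with a Borel function $\Gamma\ge0$ in place of $\chi^\flat$. Given $y\in\R$, $\lambda\ge0$ and $0<b<1$, apply Lemma \ref{model} with $\varrho(r)=y-\lambda r$ on $[0,b]$, and $\varrho$ affine on $[b,1]$. Since $\chi(0)=0$, we obtain
\[
mb^n\,\Gamma(y)\le m\int_0^1\chi(\varrho)\,dr^n .
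\]
Letting $b\to1$ and minimizing over $\lambda$ gives $\Gamma(y)\le\chi^\flat(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The inequalities are Corollary \ref{compare}. To see that the upper constant is optimal, apply Lemma \ref{model} to $\varrho(r)=\min(r,1-r)$ with $r_1=1/2$ and $l=2$. For $N=L^\infty$ we get $d_N(u,v)=I_N(u,v)=1/2$.

For the lower constant, both terms of $I_N$ must be nearly extremal at once. We arrange this at two different scales. Let $\varrho_0(r)=1-2^{1/(n+1)}r$. Then $|\varrho_0|\le1$ on $[0,1]$, and $\int_0^1|\varrho_0|\,dr^n=c_n$ by Lemma \ref{compute}. For small $\varepsilon>0$ put $b=1-\varepsilon$, $A=\varepsilon^{-1/2}$ and $a=m\varepsilon^n$. Define
\[
\varrho(r)=-A\varrho_0(r/\varepsilon)\ \text{ on }[0,\varepsilon],\qquad \varrho(r)=\varrho_0(r)\ \text{ on }[\varepsilon/b,b],\qquad \varrho(1)=0,
\]
and interpolate affinely on the two remaining intervals. Let $u,v$ be given by Lemma \ref{model}, and let $\rho=\rho[u,v]$. Consider the invariant norm
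\[
N(f)=\max\Big(\frac1m\int_0^1f^*,\ \frac1{aA}\int_0^af^*\Big).
\]

We have $|\varrho|\le A$ on $[0,\varepsilon/b]$ and $|\varrho|\le1$ elsewhere. As $\varepsilon\to0$, we have $A\varepsilon^n\to0$, and the interval $[\varepsilon,\varepsilon/b]$ has mass $o(a)$ for $m\,dr^n$. Therefore
\[
\frac1m\int_0^1\rho^*=c_n+o(1),\qquad \int_0^a\rho^*\le aAc_n+o(a)A+a .
\]
Hence $d_N(u,v)\le c_n+o(1)$.

On the other hand, $v-u=\varrho_0(\varepsilon/b)=1-o(1)$ on a set of $\theta_u^n$--measure $m(1-o(1))$, so $\|u-v\|_{N,u}\ge1-o(1)$. Also $v-u=-A$ on a set of $\theta_v^n$--measure $a$, so $\|u-v\|_{N,v}\ge1$. Thus $d_N(u,v)/I_N(u,v)\le c_n/2+o(1)$.
\end{proof}

\section{Application to the $\mathcal J$--Functional}

Theorem \ref{J} comes from a weight that is not even.

\begin{theorem}\label{asym}
Let $\beta=(\frac n{n+1})^{n+1}$. For all $u,v\in\E^1$,
\begin{equation}\label{asymest}
\kappa_n\int_X|u-v|\,\theta_u^n\le d_1(u,v)+(1-2\beta)\big(AM(v)-AM(u)\big).
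\end{equation}
\end{theorem}

\begin{proof}
Let $\chi(x)=|x|+(1-2\beta)x$. In Lemma \ref{compute} we have $\lambda_\beta=1+\frac1n$, so $\chi^\flat(y)\ge\frac{2\beta}n|y|=\kappa_n|y|$ for all $y$. By \eqref{rise} and Proposition \ref{riseprop}(ii), the right side of \eqref{asymest} equals $\int_0^1\chi(\rho[u,v])$. Now apply Theorem \ref{weightthm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{J}]
Apply \eqref{asymest} to the pair $(0,u)$. The last term vanishes because $AM(u)=AM(0)=0$. Also $\mathcal J(u)=\int_Xu\,\omega^n\le\int_X|u|\,\omega^n$.
\end{proof}

\begin{remark}\label{sum}
Adding \eqref{asymest} for the pairs $(u,v)$ and $(v,u)$ gives
\[
\int_X|u-v|\,(\theta_u^n+\theta_v^n)\le\Big(1+\frac1n\Big)^n(n+1)\,d_1(u,v),\qquad u,v\in\E^1 .
\]
In general this constant cannot be lowered below $2(n+1)$. On $\mathbb{CP}^n$ with the Fubini--Study form $\ddb\log|z|$, take $(a_0,\dots,a_n)=(1,-1,0,\dots,0)$ and
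\[
u=\max_j\log|z_j|-\log|z|,\qquad v=\max_j(\log|z_j|+a_j)-\log|z| .
\]
Then $v-u$ equals $1$ on the torus carrying $\omega_u^n$, and $-1$ on the torus carrying $\omega_v^n$. So the left side equals $2$. By the toric formula for $d_1$ (see \cite[Section 3]{DGS}), $d_1(u,v)$ is the mean of $|x_0-x_1|$ over the simplex $\{x_j\ge0,\ \sum_{j=0}^nx_j=1\}$, which is $1/(n+1)$.
\end{remark}

\end{document}
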